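\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
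\newcommand{\ocC}{\overline{\mathcal{C}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Plurisubharmonic envelopes and volume minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Liu proved that on the affine cone over a K\"ahler-Einstein log Fano
pair, the canonical valuation has the least normalized volume among all real
valuations centered at the vertex. We give a short proof that does not pass
through K-stability. The Ricci-flat potential of the cone can be given a pole
along an ideal by changing it on a set whose volume is at most the multiplicity
of the ideal. The log canonical threshold bounds the Gaussian measure of the
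sets where it is unchanged. Comparing the two bounds gives the theorem. The
versions for special degenerations and for Sasaki-Einstein cones follow.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Martelli, Sparks and Yau \cite{MSY08} showed that the Reeb field of a
Sasaki-Einstein metric minimizes volume among normalized Reeb fields. Li
\cite{Li18} extended their functional to all valuations centered at an
$n$-dimensional klt singularity by setting $\hvol(v)=A(v)^n\vol(v)$. Li and Liu
\cite{LL19} then proved that, on the cone over a K\"ahler-Einstein log Fano
pair, the canonical valuation is still a minimizer in this much larger space.

The proofs we know have two halves. The first is Berman's theorem \cite{Bm16}
that a K\"ahler-Einstein metric forces K-semistability, or its analogue for
cones \cite{LX18}. It combines Berndtsson's convexity theorem with the
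asymptotics of the Ding functional along test configurations. The second half
goes from K-semistability to volume minimization. Li and Liu do this with
Fujita's filtration inequality \cite{Fuj18} on the projective cone. Li and Xu
\cite{LX20} degenerate to equivariant data and argue as in \cite{Li17}. The
shortest second half we know is due to Xu and Zhuang \cite{XZ21}. It uses the
characterization of K-semistability by basis type divisors \cite{BJ20},
inversion of adjunction, and bases compatible with two filtrations. The recent
quantitative version in \cite{TT26} also starts from the stability threshold.

Here both halves are replaced by one argument on the affine cone. It uses no
test configurations, energy functionals, stability thresholds or volumes of
filtered linear series. It also needs no regularity of the K\"ahler-Einstein
potential beyond boundedness. Unlike \cite{LX20,XZ21}, it does not address the
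later, stronger statement in which only K-semistability is assumed.

\subsection{Statement of main results}

Let $(V,E)$ be a log Fano pair of dimension $n-1\ge1$, so $E\ge0$, the pair is
klt, and $-(K_V+E)$ is ample. Let $H$ be a Cartier divisor with
$rH\sim_\bQ-(K_V+E)$ for some $r\in\bQ_{>0}$. Write
$\cC=\Spec\bigoplus_{k\ge0}H^0(V,kH)$ for the affine cone, $o$ for its vertex,
$\cE$ for the cone over $E$, and $\ord_V$ for the valuation given by the
grading.

\begin{thm}[{\cite[Theorem 1.1]{LL19}}]\label{thmmain}
If $(V,E)$ has a conical K\"ahler-Einstein metric, then every real valuation $v$
centered at $o$ satisfies
\[
\hvol_{(\cC,\cE)}(v)\ \ge\ r^n(H^{n-1})\ =\ \hvol_{(\cC,\cE)}(\ord_V).
\]
\end{thm}

The metric on $V$ gives $\cC$ a Ricci-flat cone potential of density
$\Theta=(r/n)^n(H^{n-1})$; see Definition \ref{defRF} and Lemma \ref{lemcone}.
So the theorem reduces to the following inequality, which for $\bC^n$ is that of
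de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM04}.

\begin{thm}\label{thmideal}
Let $(X,\Delta)$ be an $n$-dimensional klt cone with a Ricci-flat cone potential
of density $\Theta$. Then every ideal $\fa$ primary to the vertex satisfies
\[
\lct(\fa)^n\mult(\fa)\ \ge\ n^n\Theta .
\]
\end{thm}

Let $\psi$ be the potential, $\mu=(dd^c\psi)^n$, and $\gamma$ the probability
measure proportional to $e^{-\psi}\mu$. For $x>0$ we lower $\psi$ to a
plurisubharmonic (psh) function $u_x$ with a pole of order $x$ along $\fa$. The
proof consists of two estimates:
\[
\mu\{u_x<\psi\}\le x^n\mult(\fa),
\qquad
\epsilon\sum_{j\ge1}\gamma\{u_{j\epsilon}=\psi\}\le\lct(\fa)
\quad(\epsilon>0).
\]
The first holds because $\mu$ is the Monge-Amp\`ere measure of $\psi$. The second
holds because $\mu$ is the volume form of a pluricanonical section. The
K\"ahler-Einstein equation says exactly that one measure has both properties.
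Since the balls $\{\psi<s\}$ have the largest Gaussian measure for their volume,
the two estimates give Theorem \ref{thmideal}.

The ingredients come from earlier work. Envelopes with prescribed poles were
studied by Rashkovskii and Sigurdsson \cite{RS05} and, following Berman, by Ross
and Witt Nystr\"om \cite{RW14,RW17}. The latter authors also build rays from
envelopes and read the initial velocity from the contact sets. Our first
estimate is the analytic form of the dimension count in
\cite{Fuj18,Liu18,LL19}. The second compares the initial and final slopes of a
function that is concave by Berndtsson's theorem \cite{Bn06}, as in \cite{Bm16}
and especially Berndtsson--Lempert \cite{BL16}. The closest analytic precedent
is the work of Berman and Berndtsson \cite{BB14,BB17} on symmetrization and on
volume bounds for K\"ahler-Einstein varieties with a circle action. What we add
is the use of these tools on the Ricci-flat cone with a Gaussian weight, where
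they give the sharp constant for every ideal, homogeneous or not.

Theorems \ref{thmmain} and \ref{thmideal} are proved in Sections
\ref{secenv} and \ref{secproof}. Section \ref{secmore}, which is not needed for
them, recovers the other minimization statements of \cite{LL19}. These include
the following logarithmic form of \cite[Theorem 1.3]{LL19}, where
$\ocC=\cC\cup V_\infty$ is the projective cone.

\begin{cor}\label{cordeg}
The conclusion of Theorem \ref{thmmain} holds if one of the following pairs
specially degenerates to a conical K\"ahler-Einstein pair:
\[
(1)\ \ (V,E);\qquad\qquad
(2)\ \ \big(\ocC,\ \overline{\cE}+(1-\tfrac rn)V_\infty\big).
\]
\end{cor}

\section{Preliminaries}

We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The unit disc is $\bD$
and Lebesgue measure is $d\lambda$. The letter $C$ denotes positive constants
that may change from line to line. An $m$-canonical form
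$\Omega=f\,(dy_1\wedge\dots\wedge dy_n)^{\otimes m}$ defines a measure
$|\Omega|^{2/m}=|f|^{2/m}d\lambda(y)$ on the regular locus, which we extend by
zero.

\subsection{Conical K\"ahler-Einstein metrics}

Fix an isomorphism $\cO_V(m(K_V+E))\cong\cO_V(-mrH)$ with $m$ sufficiently
divisible. For a local frame $\zeta$ of $H$, let $\sigma$ be the generator of
$m(K_V+E)$ that corresponds to $\zeta^{-mr}$. A Hermitian metric on $H$ gives
$\zeta$ a squared length $e^{-\phi}$. The metric is \emph{conical
K\"ahler-Einstein} \cite{BBEGZ19,LL19} if the local weights $\phi$ are psh and
locally bounded, and
\begin{equation}\label{eqKE}
(dd^c\phi)^{n-1}=Ce^{-r\phi}|\sigma|^{2/m}.
\end{equation}

\subsection{Normalized volumes of valuations}

Let $o$ be a closed point of an $n$-dimensional affine klt pair
$(X=\Spec R,\Delta)$, with maximal ideal $\fm$. For a real valuation $v$
centered at $o$, let $A(v)\in(0,\infty]$ be its log discrepancy
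\cite{JM12,BFFU15}, and put
\[
\fa_k(v)=\{f\in R: v(f)\ge k\},\qquad
\vol(v)=\lim_{k\to\infty}\frac{\dim R/\fa_k(v)}{k^n/n!}.
\]
Then $\hvol(v)=A(v)^n\vol(v)$, read as $+\infty$ if $A(v)=\infty$.

We use two standard facts. First, the log canonical threshold of an
$\fm$-primary ideal is $\lct(\fa)=\min_vA(v)/v(\fa)$, and a divisor on a log
resolution attains the minimum \cite{JM12,BFFU15}. Second, for a graded sequence
of $\fm$-primary ideals, the Hilbert-Samuel multiplicities satisfy \cite{Cut13}
\begin{equation}\label{eqvolmult}
\lim_{k\to\infty}\frac{\mult(\fa_k)}{k^n}
=\lim_{k\to\infty}\frac{\dim R/\fa_k}{k^n/n!}.
\end{equation}
Since $\lct(\fa_k(v))\le A(v)/k$, we get, as in \cite{Li18,Liu18},
\begin{equation}\label{eqvalideal}
\hvol(v)\ \ge\ \inf_{\fa\ \fm\text{-primary}}\ \lct(\fa)^n\mult(\fa).
\end{equation}

\subsection{Monge-Amp\`ere measures}

We recall four basic facts of pluripotential theory. See \cite{BT82},
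\cite[Chapter III]{Dem12} and \cite[Chapter 3]{GZ17}, and \cite{Dem85} for
singular spaces. In (P1)--(P3) all functions are psh and locally bounded on a
normal variety of dimension $n$.

\begin{itemize}
\item[(P1)] The measure $(dd^cu)^n$ puts no mass on proper analytic subsets. If
$u_j\downarrow u$ and $w_j\downarrow w$, then $w_j(dd^cu_j)^n\to w(dd^cu)^n$
weakly.
\item[(P2)] (Balayage.) Given $u$ and a small ball $B$ in the regular locus,
there is $\tilde u\ge u$ with $\tilde u=u$ outside $B$ and $(dd^c\tilde u)^n=0$
in $B$.
\item[(P3)] If $u\le w$, then
$\one_{\{u=w\}}(dd^cu)^n\le\one_{\{u=w\}}(dd^cw)^n$.
\item[(P4)] The measure $(dd^cu)^n$ is also defined when $u$ is psh and locally
bounded away from a point $o$. Its mass on a relatively compact open set $B$
does not change if $u$ is modified, within this class, on a compact subset of
$B$ (Stokes). Its mass at $o$ depends only on $u$ modulo $O(1)$. For
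$u=\log\sum|f_i|^2$, with $f_i$ generating an $\fm$-primary ideal $\fa$, the
mass at $o$ is $\mult(\fa)$.
\end{itemize}

For the last assertion, replace the $f_i$ by $n$ generators of a reduction of
$\fa$ at $o$, which changes $u$ by $O(1)$. They define a finite map germ to
$\bC^n$ of degree $\mult(\fa)$, and $(dd^c\log|z|^2)^n=\delta_0$ on $\bC^n$;
compare \cite[Lemma 2.1]{Dem07}.

\subsection{The Ohsawa-Takegoshi theorem}

We use the extension theorem with its sharp constant. Its only role is to supply
Berndtsson's convexity, on which the earlier proofs also rest.

\begin{thm}[B\l ocki \cite{Bl13}, Guan--Zhou \cite{GZ15}]\label{thmOT}
Let $U$ be a Stein manifold, $\mu=|\Omega|^{2/m}$ for a nowhere vanishing
holomorphic $m$-canonical form $\Omega$ on $U$, and $\Phi$ a psh function on
$U\times\bD$. Every $f\in\cO(U)$ for which the right side below is finite has an
extension $F\in\cO(U\times\bD)$ with $F(\cdot,0)=f$ and
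\[
\frac1\pi\int_\bD\int_U|F|^2e^{-\Phi}\,d\mu\,d\lambda
\ \le\ \int_U|f|^2e^{-\Phi(\cdot,0)}\,d\mu .
\]
\end{thm}

This is \cite[Theorem 2.2]{GZ15} with polar function $\log|\tau|^2$,
$\tau\in\bD$, applied to the anticanonical bundle with the semipositive singular
metric $e^{-\Phi}\mu\,d\lambda$.

\section{Envelopes on Ricci-flat cones}\label{secenv}

\subsection{The Ricci-flat potential}

By a \emph{klt cone} we mean a klt pair $(X=\Spec R,\Delta)$ with $\Delta\ge0$,
where $R=\bigoplus_{k\ge0}R_k$ and $R_0=\bC$. The grading defines a
$\bC^*$-action and a vertex $o$. Embed $X$ in $\bC^N$ by homogeneous generators
$z_i$ of degrees $d_i>0$.

\begin{defn}\label{defRF}
A function $\psi:X\to[0,\infty)$ is a \emph{Ricci-flat cone potential of density
$\Theta>0$} if:
\begin{itemize}
\item[(a)] $\log\psi$ is psh and $S^1$-invariant, and for some $\kappa>0$ we have
$\psi\le|z|^\kappa$ near $o$ and $\psi\ge|z|^\kappa$ outside a compact set;
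\item[(b)] $\mu:=(dd^c\psi)^n$ equals $|\Omega|^{2/m}$ for a generator $\Omega$
of some $\cO_X(m(K_X+\Delta))$;
\item[(c)] $\mu\{\psi<s\}=\Theta s^n$ for all $s>0$.
\end{itemize}
\end{defn}

The next lemma is the classical Calabi ansatz, written for bounded potentials.

\begin{lem}\label{lemcone}
If $(V,E)$ is conical K\"ahler-Einstein, then $(\cC,\cE)$ is a klt cone with a
Ricci-flat cone potential of density $\Theta=(r/n)^n(H^{n-1})$. Moreover
$\hvol(\ord_V)=n^n\Theta$.
\end{lem}

\begin{proof}
The set $\cC\setminus\{o\}$ is the line bundle $H^{-1}$ minus its zero section,
and a local frame $\zeta$ of $H$ is a fibre coordinate on it. Put
\[
\beta=\frac rn,\qquad \rho=\log|\zeta|^2+\phi,\qquad \psi=e^{\beta\rho},\qquad
\Omega=\zeta^{mr}\,\sigma\otimes(d\zeta/\zeta)^{\otimes m},
\]
and $\psi(o)=0$. None of these depends on the frame. The form $\Omega$ generates
$m(K_\cC+\cE)$ away from $o$, hence everywhere by normality. Since $\phi$ is psh
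and locally bounded, $\rho$ is psh and $e^\rho$ is comparable to
$\sum|z_i|^{2/d_i}$. This gives (a).

Work over $V_\reg$. For smooth $\phi$ we have
$dd^c\psi=\beta\psi\,(dd^c\phi+\beta\,d\rho\wedge d^c\rho)$, so
\begin{equation}\label{eqcalabi}
(dd^c\psi)^n=n\beta^{n+1}\,|\zeta|^{2r}\,
\frac{\sqrt{-1}\,d\zeta\wedge d\bar\zeta}{2\pi|\zeta|^2}
\wedge e^{r\phi}(dd^c\phi)^{n-1}.
\end{equation}
By local regularization and (P1), this also holds for bounded psh $\phi$. By
\eqref{eqKE} the right side is $C|\Omega|^{2/m}$. Neither measure charges proper
analytic subsets, so (b) holds after rescaling $\Omega$. In particular
$|\Omega|^{2/m}$ is locally finite, which means that $(\cC,\cE)$ is klt.
Integrating \eqref{eqcalabi} along the fibres gives (c):
\[
\mu\{\psi<s\}=n\beta^{n+1}(H^{n-1})
\int_{-\infty}^{\beta^{-1}\log s}e^{r\rho}\,d\rho=\beta^n(H^{n-1})\,s^n .
\]
Finally, $\Omega$ has order $m(r-1)$ along $\{\zeta=0\}$, so $A(\ord_V)=r$. By
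asymptotic Riemann-Roch, $\vol(\ord_V)=(H^{n-1})$.
\end{proof}

For the rest of this section, fix $(X,\Delta)$, $\psi$ and $\mu$ as in
Definition \ref{defRF}. Fix also an $\fm$-primary ideal
$\fa=(f_1,\dots,f_l)\subset R$, and put
\[
g=\log\sum_i|f_i|^2,\qquad \gamma=\frac{e^{-\psi}\mu}{n!\,\Theta}.
\]
By (c), $\gamma$ is a probability measure and
\begin{equation}\label{eqmean}
\int_X\psi\,d\gamma=n .
\end{equation}

\subsection{Contact sets and the multiplicity}

\begin{prop}\label{propmult}
For each $x>0$ there is a psh function $u_x\le\psi$ on $X$ such that
$u_x\le xg+O(1)$ near $o$ and
\[
\mu\{u_x<\psi\}\ \le\ x^n\mult(\fa).
\]
\end{prop}

\begin{proof}
Let $\cP$ be the set of psh functions $w$ on $X$ with $w\le xg+O(1)$ near $o$.
For large $C$ and $s$, it contains the following two functions, both at most
$\psi$:
\[
w'=xg-C,\qquad
w''=\begin{cases}\psi&\text{where }\psi\ge s,\\
s+s\log(\psi/s)&\text{where }\psi\le s.\end{cases}
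\]
Indeed, $w'\le\psi$ by (a), since $g$ grows logarithmically. The function $w''$
is a convex increasing function of $\log\psi$, so it is psh. It has the required
pole by (a), since $\fa$ contains a power of $\fm$.

Choose continuous functions $h_j\downarrow\psi$. Let $p_j\le h_j$ be the upper
semicontinuous regularization of $\sup\{w\in\cP:w\le h_j\}$. We claim that
$p_j\in\cP$. Take a log resolution $\pi:Y\to X$, and cover $\pi^{-1}(o)$ by
finitely many unit polydiscs, each relatively compact in a chart where
$\fa\cO_Y$ is generated by a monomial $y^b$. For each $w$ in the supremum,
$w\circ\pi-x\log|y^b|^2$ is locally bounded above, so it extends to a psh
function. On the distinguished boundary it is at most $\sup h_j\circ\pi$. The
maximum principle gives $w\le xg+C$ on a neighbourhood of $o$, with $C$ and the
neighbourhood independent of $w$. This proves the claim.

The $p_j$ decrease to some $u\in\cP$ with $\max(w',w'')\le u\le\psi$. Thus $u$ is
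locally bounded away from $o$, equals $xg+O(1)$ near $o$, and equals $\psi$ on
$\{\psi\ge s\}$.

Now work on $X_\reg\setminus\{o\}$. A point where $p_j<h_j$ lies in a small ball
$B$ with $\sup_{\overline B}p_j<\inf_{\overline B}h_j$. The balayage (P2) of
$p_j$ on $B$ is then a competitor in the supremum, so it equals $p_j$. Hence
$(dd^cp_j)^n$ is carried by $\{p_j=h_j\}\subset\{p_j\ge\psi\}$, and so
\[
\big(\max(\psi,p_j)-p_j\big)\,(dd^cp_j)^n=0 .
\]
By (P1) the limit is $(\psi-u)(dd^cu)^n=0$. Together with (P1), (P3) and (P4),
this gives
\[
(dd^cu)^n\ \le\ \one_{\{u=\psi\}}\,\mu+x^n\mult(\fa)\,\delta_o
\qquad\text{on }X.
\]
By (P4), the measures $(dd^cu)^n$ and $\mu$ have the same finite mass on
$\{\psi<s\}\cup\{|z|<T\}=\{|z|<T\}$ for large $T$. Integrating over this set
shows that $u_x=u$ has the stated properties.
\end{proof}

\subsection{Contact sets and the log canonical threshold}

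\begin{prop}\label{proplct}
For every $\epsilon>0$ and every integer $J\ge1$,
\[
\epsilon\sum_{j=1}^J\gamma\{u_{j\epsilon}=\psi\}\ \le\ \lct(\fa).
\]
\end{prop}

\begin{proof}
Write $c=\lct(\fa)$ and $u_0=\psi$. For $t\in\bR$ define
\[
\psi_t=\max_{0\le j\le J}\,(u_{j\epsilon}+j\epsilon t),\qquad
M(t)=\inf\Big\{\int_X|f|^2e^{-\psi_t}d\mu\ :\ f\in\cO(X),\ f(o)=1\Big\},
\]
where $\cO(X)$ denotes the holomorphic functions. Note that $\psi_0=\psi$. The
measure $e^{-\psi}\mu$ is $S^1$-invariant, and the mean of $|f|^2$ over any
$S^1$-orbit is at least $|f(o)|^2$. Hence $M(0)=\int e^{-\psi}d\mu=n!\,\Theta$.
Since $|\psi_t-\psi_{t'}|\le J\epsilon|t-t'|$, the function $\log M$ is finite
and continuous.

\medskip\noindent\emph{Step 1: $\log M$ is concave.}
This is Berndtsson's convexity, derived as in \cite{GZ15}. Fix $t$, a number
$\delta>0$, and a competitor $f$ for $M(t)$ with finite integral. Apply Theorem
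\ref{thmOT} on a dense affine open set
$U\subset X_\reg\setminus\operatorname{Supp}\Delta$, with the psh weight
$\Phi(z,\tau)=\psi_{t+\delta\re\tau}(z)$. Because $\Delta\ge0$, the density of
$e^{-\Phi}\mu$ has a positive lower bound locally on $X_\reg\times\bD$. So $F$ is
locally $L^2$ there and extends holomorphically to $X_\reg\times\bD$. By
normality it extends to $X\times\bD$. Therefore
\[
\int_X|f|^2e^{-\psi_t}d\mu\ \ge\
\frac1\pi\int_\bD|F(o,\tau)|^2\,M(t+\delta\re\tau)\,d\lambda(\tau).
\]
Take logarithms and apply Jensen's inequality. The function $\log|F(o,\tau)|^2$
is subharmonic and vanishes at $\tau=0$, so its mean is nonnegative. Taking the
infimum over $f$ gives
\[
\log M(t)\ \ge\ \frac1\pi\int_\bD\log M(t+\delta\re\tau)\,d\lambda(\tau).
\]
Thus $\log M(\re\tau)$ is superharmonic on $\bC$, so $\log M$ is concave.

\medskip\noindent\emph{Step 2: $M(t)\ge C^{-1}e^{-ct}$ for $t\ge0$.}
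Let $S$ be a divisor computing $c$ on a log resolution $\pi:Y\to X$. Then
$\pi(S)=\{o\}$ and $c=A/b$, where $A=A(\ord_S)$ and $b=\ord_S(\fa)$. At a general
point of $S$, choose a small coordinate polydisc, rescaled to $\bD^n$, on which
\[
S=\{y_1=0\},\qquad g\circ\pi=b\log|y_1|^2+O(1),\qquad
\pi^*\mu\ge C^{-1}|y_1|^{2A-2}d\lambda .
\]
On $P_t=\bD^n\cap\{|y_1|^{2b}<e^{-t}\}$ we have $g\circ\pi+t\le C$. Since
$u_{j\epsilon}\le j\epsilon g+O(1)$, it follows that $\psi_t\circ\pi\le C$ on
$P_t$, uniformly in $t\ge0$. If $f(o)=1$, then $f\circ\pi=1$ on $S$, and the
submean inequality in $y_1$ gives
\[
\int_X|f|^2e^{-\psi_t}d\mu\ \ge\ C^{-1}\int_{P_t}|y_1|^{2A-2}d\lambda
\ =\ C^{-1}e^{-tA/b}.
\]

\medskip\noindent\emph{Step 3: the slope at $t=0$.}
The function $\log M(t)+ct$ is concave and bounded below on $[0,\infty)$, so it
is nondecreasing. Put $\eta=\epsilon\sum_{j=1}^J\one_{\{u_{j\epsilon}=\psi\}}$. A
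point lying in $k$ of these contact sets lies in one with index $j\ge k$. Hence
$\psi_t\ge\psi+t\eta$ for $t\ge0$. Testing $M(t)$ with $f=1$ gives
\[
e^{-ct}\ \le\ \frac{M(t)}{M(0)}\ \le\ \int_Xe^{-t\eta}\,d\gamma\qquad(t\ge0).
\]
Both ends equal $1$ at $t=0$. Comparing their derivatives there gives
$\int\eta\,d\gamma\le c$.
\end{proof}

\section{Proof of main theorems}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thmideal}]
Put $a=(\mult(\fa)/\Theta)^{1/n}$. By Proposition \ref{propmult} and (c),
\[
\mu\{u_x<\psi\}\ \le\ \Theta(ax)^n=\mu\{\psi<ax\}.
\]
Integrate the pointwise inequality
$\big(\one_{\{\psi<ax\}}-\one_{\{u_x<\psi\}}\big)\big(e^{-\psi}-e^{-ax}\big)\ge0$
against $\mu$. This gives $\gamma\{u_x<\psi\}\le\gamma\{\psi<ax\}$, or
equivalently $\gamma\{u_x=\psi\}\ge\gamma\{\psi\ge ax\}$. By Proposition
\ref{proplct} with $J\to\infty$, and by \eqref{eqmean},
\[
\lct(\fa)\ \ge\ \epsilon\sum_{j\ge1}\gamma\{\psi\ge aj\epsilon\}
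=\int_X\epsilon\Big\lfloor\frac{\psi}{a\epsilon}\Big\rfloor d\gamma
\ \ge\ \frac na-\epsilon .
\]
Letting $\epsilon\to0$ gives $\lct(\fa)^n\mult(\fa)\ge n^n\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By \eqref{eqvalideal}, Theorem \ref{thmideal} and Lemma \ref{lemcone},
\[
\hvol(v)\ \ge\ \inf_\fa\,\lct(\fa)^n\mult(\fa)\ \ge\ n^n\Theta
=r^n(H^{n-1})=\hvol(\ord_V).\qedhere
\]
\end{proof}

\section{Special degenerations and Sasaki-Einstein metrics}\label{secmore}

\subsection{Degenerating the base}

We use the standard degeneration of ideals from \cite{dFEM04,Mus02,LX20}.

\begin{proof}[Proof of Corollary \ref{cordeg} in case (1)]
First, the potential in Lemma \ref{lemcone} still exists, with the same density,
when $H$ is only a $\bQ$-Cartier Weil divisor. The function $\psi$ is then pulled
back from the cone for a Cartier multiple of $H$. The computation takes place
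over $V_\reg$, where $H$ is Cartier, and the rest of the cone has codimension at
least two.

Let $(\cV,\cD)\to\Spec\bC[t]$ be the special test configuration. It is
isomorphic to $(V,E)\times\bC^*$ over $t\ne0$, the divisor $-(K_\cV+\cD)$ is
relatively ample, and the central fibre $(V_0,E_0)$ is a conical
K\"ahler-Einstein log Fano pair. By inversion of adjunction, $(\cV,\cD)$ is klt.
Let $\cH$ be the closure of $H\times\bC^*$ and $H_0=\cH|_{V_0}$. Since $V_0$ is
prime and principal, $r\cH\sim_\bQ-(K_\cV+\cD)$.

For $k\ge0$, the sheaf $\cO_\cV(k\cH)$ is Cohen-Macaulay
\cite[Corollary 5.25]{KM98}, so it restricts to $\cO_{V_0}(kH_0)$. Its $H^1$
vanishes by Kawamata-Viehweg. So $\cR=\bigoplus_kH^0(\cV,k\cH)$ defines a flat
degeneration of $(\cC,\cE)$ to the cone $(\cC_0,\cE_0)$ over $(V_0,E_0;H_0)$. In
particular $(H_0^{n-1})=(H^{n-1})$. The formula for $\Omega$ shows that the log
canonical divisor of the total space is $\bQ$-Cartier.

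Write $\cC=\Spec R$, and let $v$ be centered at $o$ with $A(v)<\infty$. Put
$\cA_k=\cR\cap\fa_k(v)[t^{\pm1}]$, and let $\fb_k$ be its image in $\cR/t\cR$.
The ideal $\cA_k$ contains all graded pieces of $\cR$ of large degree. So
$\cR/\cA_k$ is finite and torsion free over $\bC[t]$, hence free. The $\fb_k$
therefore form a graded sequence of ideals primary to the vertex of $\cC_0$,
with the same colengths as the $\fa_k(v)$. By semicontinuity of log canonical
thresholds, $\lct(\fb_k)\le\lct(\fa_k(v))\le A(v)/k$. Theorem \ref{thmideal} on
$\cC_0$ now gives
\[
A(v)^n\,\frac{\mult(\fb_k)}{k^n}\ \ge\ r^n(H^{n-1}).
\]
By \eqref{eqvolmult}, the left side tends to $\hvol(v)$.
\end{proof}

\subsection{Degenerating the projective cone}

Case (2) follows from case (1) in one dimension higher, by perturbing the
canonical valuation as in \cite{Li17}.

\begin{proof}[Proof of Corollary \ref{cordeg} in case (2)]
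Let $(Z,D)$ be any $n$-dimensional log Fano pair that specially degenerates to a
conical K\"ahler-Einstein pair. We derive the inequality of
\cite{Fuj18,Liu18,LL19}: for $v$ centered at a closed point of $Z$,
\begin{equation}\label{eqFL}
\hvol(v)\ \ge\ \Big(\frac n{n+1}\Big)^n(-K_Z-D)^n .
\end{equation}
If a divisor $S$ computes $\lct(\fa)$, then
$\fa^k\subset\fa_{k\ord_S(\fa)}(\ord_S)$ shows that
$\hvol(\ord_S)\le\lct(\fa)^n\mult(\fa)$. By \eqref{eqvalideal} we may therefore
assume that $v=\ord_S$.

Choose a Cartier divisor $L$ with $\delta L\sim_\bQ-(K_Z+D)$. On the cone over
$(Z,D;L)$, define $w(\sum f_k)=\min_k\,(k+\epsilon v(f_k))$ for
$f_k\in H^0(Z,kL)$. This valuation is monomial, with weight $1$ on the zero
section and weight $\epsilon>0$ on the preimage of $S$. So
$A(w)=\delta+\epsilon A(v)$. For $k<p$, the ideal $\fa_p(w)$ has codimension at
most
\[
\min\big\{h^0(kL),\ \dim\cO_Z/\fa_{(p-k)/\epsilon}(v)\big\}
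\]
in degree $k$, and it contains all pieces of degree $k\ge p$. Take any $b>0$ with
$b^n\vol(v)\le(L^n)$. Summing over $k$ gives
\[
\vol(w)\ \le\ (n+1)(L^n)\int_0^1\min\Big\{y,\frac{1-y}{\epsilon b}\Big\}^ndy
=\frac{(L^n)}{(1+\epsilon b)^n}.
\]
Case (1) says that $\hvol(w)\ge\delta^{n+1}(L^n)$, so
$(1+\epsilon A(v)/\delta)^{n+1}\ge(1+\epsilon b)^n$. Letting $\epsilon\to0$ gives
$A(v)\ge\frac n{n+1}\delta b$ for all such $b$, which is \eqref{eqFL}.

For the pair in (2), $-(K_Z+D)\sim_\bQ\frac{n+1}n\,rV_\infty$ and
$(V_\infty^n)=(H^{n-1})$; see \cite[Section 3.1]{Kol13}. So the right side of
\eqref{eqFL} is $r^n(H^{n-1})$.
\end{proof}

The last paragraph applies unchanged to the projective cone of a Seifert bundle,
with $H$ its Chern class. This gives the orbifold minimization statement of
\cite{LL19}.

\subsection{Sasaki-Einstein metrics}

\begin{rem}
Let $X$ be the cone over a smooth Sasaki-Einstein manifold with Reeb field $\xi$,
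carrying an equivariant holomorphic volume form as in \cite[Section 6]{LL19}.
Grade its coordinate ring by a circle in the torus generated by $\xi$, with
direction close to $\xi$. The squared radius $\psi$ satisfies Definition
\ref{defRF}: (b) is the Ricci-flat equation, and (a) and (c) hold for any
K\"ahler cone metric. Here $\Theta$ is the volume of the link divided by that of
the unit sphere $S^{2n-1}$. By \cite{MSY08}, the Reeb valuation has $A(v_\xi)=n$
and $\vol(v_\xi)=\Theta$. So Theorem \ref{thmideal} and \eqref{eqvalideal} show
that $v_\xi$ minimizes $\hvol$. No approximation by quasi-regular structures is
needed.
\end{rem}

\section{A question}

The minimizer of $\hvol$ is unique up to scaling \cite{XZ21}. Near equality in
Section \ref{secproof} forces the sets $\{u_x<\psi\}$ to be close in measure, on
average over $x$, to the balls $\{\psi<ax\}$. Does this lead to an equally short
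proof of uniqueness on Ricci-flat cones?

\end{document}
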